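\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\begin{center}
{\LARGE\bf Optimal paving over singular MASAs \vspace{0.5ex}\\ by random partitions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We give a short, self-contained proof of a theorem of Popa and Vaes: if $\bA\subset\bM$ is an ultraproduct of singular MASAs, then any countable set of contractions in $\bM\ominus\bA$ can be paved to norm $2\sqrt{n-1}/n$ by one partition of $1$ into $n$ projections of $\bA$. The paving is obtained by coloring a fine partition at random, and is estimated through an identity involving two projections. The proof of the bound uses no free independence, no dilation and no counting of words.
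\end{abstract}

\section{Introduction}

In its paving formulation, the Kadison-Singer problem \cite{KS59} starts from an operator $x$ on $\ell^2\mathbb N$ with zero diagonal and asks for diagonal projections $p_1,\ldots,p_n$ with sum $1$ such that $\sum_j p_jxp_j$ has small norm. Marcus, Spielman and Srivastava showed in \cite{MSS13} that such projections always exist. The question makes sense for any MASA (maximal abelian $^*$-subalgebra) in a von Neumann algebra, and Popa answered it positively in \cite{P13} for ultraproducts $\bA\subset\bM$ of singular MASAs in II$_1$ factors. Popa and Vaes found the right order of magnitude for the number of projections in \cite{PV14}, and then the best constant in \cite[Theorem 4.1]{PV15}. Their theorem says that for every $n\geq 2$ and every countable set of contractions $X\subset\bM\ominus\bA$, a single partition $p_1,\ldots,p_n\in\bA$ achieves
$$\Bigl\|\sum_{j=1}^n p_jxp_j\Bigr\|\leq c_n:=\frac{2\sqrt{n-1}}{n}\quad\text{for all}\;\; x\in X\;.$$

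The proof in \cite{PV15} rests on three results. The first is \cite[Theorem 4.1(a)]{P13}, proved by incremental patching, which provides a diffuse subalgebra of $\bA$ that is freely independent of $X$. The second dilates an L-free set of contractions to an L-free set of unitaries, through an analysis of words in a free product. The third is the norm computation of Akemann and Ostrand \cite{AO74}. More recently, strong-operator paving with $5\cdot10^8\,\eps^{-2}$ projections was obtained for arbitrary MASAs in \cite{O26}. There, the part of an operator orthogonal to the normalizer is treated by a compression bound in an amalgamated free product, followed by a transfer of moments.

In this paper we prove the theorem of Popa and Vaes, in its full generality, without any of these results. We start from the definition of singularity and use only basic facts on finite von Neumann algebras.

Singularity serves just to show that, after a small $\|\cdot\|_2$-perturbation, a contraction $x\perp A$ has all its blocks $e_ixe_{i'}$ of norm at most $\delta$, for a fine enough partition $(e_i)$ in the MASA $A$. We then give each $e_i$ one of $n$ colors at random, let $p_j$ be the sum of the $e_i$ of color $j$, and prove that
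$$\E\,\Bigl\|\sum_{j=1}^n p_jxp_j\Bigr\|_{2k}^{2k}\leq(c_n+k\delta)^{2k}\quad\text{for all}\;\; k\geq1\;.$$
The theorem follows by letting $k\to\infty$ and $k\delta\to0$ along the ultrafilter. The main point is the proof of this inequality. On the Hilbert space of $L^2(M)$-valued functions of the coloring, we consider the projection $P=\sum_ie_i\E_i$, where $\E_i$ averages over the color of $e_i$. It satisfies $p_jPp_j=p_j/n$, while $(1-P)x(1-P)$ has norm at most $k\delta$ on functions of degree at most $k$. A one-line identity turns these two facts into the constant $c_n$.

Several of the ideas come from earlier work. Paving in an ultraproduct by controlling high moments is the strategy of \cite{P13}, and spectral cuts like the one in Corollary \ref{cor.blocks} are standard in this subject. Random paving of matrices with small entries is due to Bourgain and Tzafriri \cite{BT91} (see also \cite{T08}), and random colorings of partitions in a MASA are used in \cite{O26}. Treating a random matrix as a multiplication operator on polynomials, graded by degree, is also the method of \cite{BKNPW26}. Finally, $1-P$ imitates the projection onto the reduced words with a given first letter, which appears in norm estimates on free groups since \cite{Po75}.

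\section{Preliminaries}

Finite von Neumann algebras $M$ come with a normal faithful tracial state $\tau$. The norms $\|y\|_r=\tau(|y|^r)^{1/r}$ increase to $\|y\|$ as $r\to\infty$. For a MASA $A\subset M$, we write $E_A$ for the trace preserving conditional expectation and $M\ominus A$ for its kernel. The MASA is \emph{singular} if every unitary $u\in M$ with $uAu^*=A$ belongs to $A$.

A \emph{partition} is a finite family of projections, possibly zero, with sum $1$. The partitions $\cQ$ in $A$ are directed by refinement, and the maps $y\mapsto\sum_{f\in\cQ}fyf$ form a decreasing net of orthogonal projections on $L^2(M)$. For $y\in M$ the limit is bounded and commutes with $A$, so it equals $E_A(y)$. Hence $\sum_{f\in\cQ}\|fyf\|_2^2$ decreases to $\|E_A(y)\|_2^2$.

For $x\in M$, put
$$\beta(x)=\inf_{\cP,\cQ}\;\sum_{e\in\cP,\,f\in\cQ}\|exf\|_4^4\;,$$
where $\cP,\cQ$ run through the partitions in $A$. Since $\|exf\|_4^4=\|f(x^*ex)f\|_2^2$, the sum decreases when $\cQ$ is refined. Taking adjoints, it also decreases when $\cP$ is refined. Moreover,
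\begin{equation}\label{eq.beta}
\beta(x^*)=\beta(x)=\inf_{\cP}\sum_{e\in\cP}\|E_A(x^*ex)\|_2^2\;.
\end{equation}

The next lemma is a form of the well known weak mixing property of singular MASAs, which comes from Popa's intertwining technique; compare \cite{SSWW06}, \cite{M08} and \cite[Section 3]{O26}. We prove it directly, so that neither factoriality nor separability is needed.

\begin{lemma}\label{lem.mixing}
If $A\subset M$ is a singular MASA, then $\beta(x)=0$ for all $x\in M\ominus A$.
\end{lemma}

\begin{proof}
Call $y\in M$ an \emph{intertwiner} if for every projection $e\in A$ there is a projection $f\in A$ with $ey=yf$. Write $[y]$ for the set of elements of $M$ in the $\|\cdot\|_2$-closed linear span of $AyA$. If $y$ is an intertwiner, so is every element of $[y]$.

\smallskip
$1^\circ$ \emph{If $x\in M$ and $\beta(x)>0$, then $[x]$ contains a nonzero intertwiner.}
Assume $\|x\|\leq1$, view $A$ as an algebra of functions and put $\Phi(e)=E_A(x^*ex)$. The functions $h_\cP=\max_{e\in\cP}\Phi(e)$ decrease to some $h\in A$. As $\sum_{e\in\cP}\Phi(e)^2\leq h_\cP$, we get $\tau(h)\geq\beta(x)>0$ from \eqref{eq.beta}. Choose $\cP_0$ with $\tau(h_{\cP_0})<2\tau(h)$. The projection $z=1_{\{h_{\cP_0}<2h\}}$ then satisfies $\tau(zh)>0$. For a projection $e\in A$, define
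$$\theta(e)=z\,1_{\{\Phi(e)\geq h\}}\;.$$
The map $\theta$ is order preserving, and $\sum_{e\in\cP}\theta(e)\geq z$ for all $\cP$. Also $\theta(e)\theta(e')=0$ if $e,e'$ are orthogonal and lie under the same $e_0\in\cP_0$, because $\Phi(e)+\Phi(e')\leq\Phi(e_0)<2h$ on $z$.

The maps $\eta\mapsto\sum_{e\in\cP}e\eta\theta(e)$ form a decreasing net of orthogonal projections on $L^2(M)$. So $x_\cP=\sum_{e\in\cP}ex\theta(e)$ converges to a vector $\xi$, and $\xi\neq0$ since
$$\|x_\cP\|_2^2=\sum_{e\in\cP}\tau(\Phi(e)\theta(e))\geq\tau(zh)\;.$$
Pick $e_0\in\cP_0$ with $y=e_0\xi\neq0$. By the orthogonality noted above, $e_0x_\cP$ is a contraction once $\cP$ refines $\cP_0$, so $y\in[x]$. If $\cP$ also refines $\{e,1-e\}$, then $ee_0x_\cP=e_0x_\cP\,\theta(ee_0)$. In the limit, $ey=y\,\theta(ee_0)$.

\smallskip
$2^\circ$ \emph{A nonzero intertwiner $y$ has $\beta(y)>0$.}
If $ey=yf$, then $E_A(y^*ey)=E_A(y^*y)f$, so that $E_A(y^*ey)^2=E_A(y^*y)E_A(y^*ey)$. Summing over $e\in\cP$ gives $\beta(y)=\|E_A(y^*y)\|_2^2>0$.

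\smallskip
Now suppose that $x\in M\ominus A$ and $\beta(x)>0$. Take a nonzero intertwiner $y\in[x]$. Since $\beta(y^*)=\beta(y)>0$, we can apply $1^\circ$ to $y^*$. We find a nonzero $w\in[y]\subset M\ominus A$ such that both $w$ and $w^*$ are intertwiners. As $w\notin A$, there is a projection $g\in A$ with $gw(1-g)\neq0$, and we replace $w$ by this element. Let $w=v|w|$ be the polar decomposition.

In the relation $ew=wf$, either one of the projections $e,f\in A$ can be prescribed. The relation implies that $e$ commutes with $ww^*$, that $f$ commutes with $w^*w$, and hence that $ev=vf$. It follows that $vv^*,v^*v\in A$, $vAv^*\subset A$ and $v^*Av\subset A$. Since $v=gv(1-g)\neq0$, the self-adjoint unitary $v+v^*+1-vv^*-v^*v$ normalizes $A$ and does not commute with $g$. This contradicts singularity.
\end{proof}

\begin{corollary}\label{cor.blocks}
Let $A\subset M$ be a singular MASA, $F\subset M\ominus A$ a finite set and $\delta>0$. There exist a partition $\cP$ in $A$ and a projection $q\in M$ with $\tau(1-q)\leq\delta$ such that
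$$\|e(xq)f\|\leq\delta\quad\text{for all}\;\; x\in F \;\;\text{and}\;\; e,f\in\cP\;.$$
\end{corollary}

\begin{proof}
By Lemma \ref{lem.mixing} and monotonicity under refinement, we can choose $\cP$ with $\sum_{x\in F}\sum_{e,f\in\cP}\|exf\|_4^4\leq\delta^5$. Let $1-q$ be the supremum of all the spectral projections $1_{(\delta,\infty)}(|exf|)$. Their traces add up to at most $\delta^{-4}\delta^5=\delta$. Each of them lies under a member of $\cP$, so $q$ commutes with $\cP$. Thus $\|exqf\|=\|(exf)q\|\leq\delta$.
\end{proof}

\section{Contractions with small blocks and their random pavings}

Fix $n\geq2$. The constant $c_n=2\sqrt{n-1}/n$ comes from the following observation.

\begin{lemma}\label{lem.two}
Let $p,P$ be projections on a Hilbert space $\cH$ with $pPp=p/n$, and put $Q=1-P$. For every contraction $x$ on $\cH$ and every $\xi\in p\cH$,
$$\|px\xi\|\leq c_n\|\xi\|+\|QxQ\xi\|\;.$$
\end{lemma}

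\begin{proof}
Put $r=1/\sqrt{n-1}\leq1$ and $W_\pm=P\pm rQ$. Then $pW_\pm^2p=2p/n$, so that $\|pW_\pm xW_\pm p\|\leq2/n$. Comparing the four corners with respect to $P$ and $Q$, we see that
$$x=\frac{1+r}{2r}\,W_+xW_+-\frac{1-r}{2r}\,W_-xW_-+(1-r^2)\,QxQ\;.$$
Compressed by $p$, the first two terms together have norm at most $\frac1r\cdot\frac2n=c_n$.
\end{proof}

\begin{proposition}\label{prop.random}
Let $e_1,\ldots,e_N$ be a partition in a finite von Neumann algebra $M$, and let $x\in M$ be a contraction with $\|e_ixe_{i'}\|\leq\delta$ for all $i,i'$. Choose $s$ uniformly at random in $\Omega=\{1,\ldots,n\}^N$ and put $p_j=\sum_{i\,:\,s_i=j}e_i$. Then, for all integers $k\geq1$,
$$\E\,\Bigl\|\sum_{j=1}^np_jxp_j\Bigr\|_{2k}^{2k}\leq(c_n+k\delta)^{2k}\;.$$
\end{proposition}

\begin{proof}
Let $\cH$ be the Hilbert space of functions $\xi:\Omega\to L^2(M)$, with $\|\xi\|^2=\E\|\xi(s)\|_2^2$. Functions from $\Omega$ to $M$ act on $\cH$ by pointwise left multiplication, and we view $M$ as the constant functions. Let $\E_i$ be the projection on $\cH$ that averages over the coordinate $s_i$. The $\E_i$ commute with each other and with $M$, so
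$$P=\sum_{i=1}^Ne_i\E_i\quad\text{and}\quad Q=1-P=\sum_{i=1}^Ne_i(1-\E_i)$$
are projections. Fix $j$ and write $p=p_j=\sum_ie_i\chi_i$, where $\chi_i$ is the indicator function of $\{s_i=j\}$. Since $\chi_i\E_i\chi_i=\chi_i/n$, we have $pPp=p/n$.

Consider the Hoeffding decomposition $\cH=\bigoplus_{S\subset\{1,\ldots,N\}}\cH_S$, where $\cH_S$ is the range of $\prod_{i\in S}(1-\E_i)\prod_{i\notin S}\E_i$. Each $\cH_S$ is invariant under $M$, and $Q$ acts on it as $e_S=\sum_{i\in S}e_i$. So $QxQ$ acts on $\cH_S$ as $e_Sxe_S$. This is an $|S|\times|S|$ block matrix with blocks of norm at most $\delta$, whence $\|e_Sxe_S\|\leq|S|\delta$. Therefore $QxQ$ has norm at most $d\delta$ on $\cK_d=\bigoplus_{|S|\leq d}\cH_S$, and Lemma \ref{lem.two} gives
\begin{equation}\label{eq.step}
\|px\xi\|\leq(c_n+d\delta)\|\xi\|\quad\text{for all}\;\;\xi\in\cK_d\cap p\cH\;.
\end{equation}
The same holds for $x^*$.

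The space $\cK_d$ is the span of the functions that depend on at most $d$ coordinates. Hence $M\cK_d\subset\cK_d$ and $p\cK_d\subset\cK_{d+1}$. Start from the vector $\xi_0=p\in\cK_1$, which has $\|\xi_0\|^2=\E\,\tau(p)=1/n$, and define
$$\xi_1=px\xi_0\;,\quad\xi_2=px^*\xi_1\;,\quad\xi_3=px\xi_2\;,\quad\ldots$$
Then $\xi_{d-1}\in\cK_d\cap p\cH$ for all $d\geq1$, and $\xi_k^*\xi_k=|pxp|^{2k}$ pointwise. Applying \eqref{eq.step} for $d=1,\ldots,k$, we get
$$\E\,\|p_jxp_j\|_{2k}^{2k}=\|\xi_k\|^2\leq\frac1n\,(c_n+k\delta)^{2k}\;.$$
Since the $p_j$ are mutually orthogonal, summing over $j$ finishes the proof.
\end{proof}

\section{Application to paving over singular MASAs}

Let $\mathcal A\subset\mathcal M$ be a MASA and $x\in\mathcal M$. Following \cite{P13,PV14}, the \emph{paving size} $\mathrm{n}(\mathcal A\subset\mathcal M;x,\eps)$ is the least number of projections in a partition $(p_j)$ in $\mathcal A$ such that $\|\sum_jp_jxp_j-a\|\leq\eps\|x\|$ for some $a\in\mathcal A$ with $\|a\|\leq\|x\|$.

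\begin{theorem}[{\cite[Theorem 4.1]{PV15}}]\label{thm.main}
For $m\geq1$, let $A_m$ be a singular MASA in a finite von Neumann algebra $M_m$. Let $\omega$ be a free ultrafilter on $\mathbb N$ and put $\bA=\prod_\omega A_m\subset\bM=\prod_\omega M_m$. For every $n\geq2$ and every countable set of contractions $X\subset\bM\ominus\bA$, there is a partition $p_1,\ldots,p_n$ in $\bA$ with
$$\Bigl\|\sum_{j=1}^np_jxp_j\Bigr\|\leq\frac{2\sqrt{n-1}}{n}\quad\text{for all}\;\;x\in X\;.$$
Consequently, $\sup\{\mathrm{n}(\bA\subset\bM;x,\eps)\mid x\in\bM\ominus\bA\}<4\eps^{-2}+1$ for all $\eps>0$.
\end{theorem}

\begin{proof}
Every $x\in X$ can be represented by contractions in $M_m\ominus A_m$. Indeed, take any representing sequence of contractions $(x_m)_m$ and put $a_m=E_{A_m}(x_m)$ and $b_m=(1+|a_m|)^{-1/2}$. As $\lim_\omega\|a_m\|_2=0$, the elements $b_m(x_m-a_m)b_m\in M_m\ominus A_m$ also represent $x$. They are contractions because $a_m$ is normal, so that
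$$|\langle(x_m-a_m)\xi,\eta\rangle|\leq\|\xi\|\,\|\eta\|+\bigl\||a_m|^{1/2}\xi\bigr\|\,\bigl\||a_m|^{1/2}\eta\bigr\|\leq\|b_m^{-1}\xi\|\,\|b_m^{-1}\eta\|\;.$$

Enumerate $X=\{x^{(1)},x^{(2)},\ldots\}$ and choose such representatives $(x^{(l)}_m)_m$. For each $m$, apply Corollary \ref{cor.blocks} to $\{x^{(l)}_m\mid l\leq m\}$ with $\delta=m^{-2}$. We obtain a partition $\cP_m$ in $A_m$ and a projection $q_m\in M_m$. Since $\tau(1-q_m)\to0$, the contractions $y^{(l)}_m=x^{(l)}_mq_m$ still represent $x^{(l)}$.

Now apply Proposition \ref{prop.random} to $\cP_m$ with $k=m$, and add up the resulting inequalities for $y^{(1)}_m,\ldots,y^{(m)}_m$. Some coloring does at least as well as the average, so there is a partition $p_{1,m},\ldots,p_{n,m}$ in $A_m$ with
$$\sum_{l=1}^m\Bigl\|\sum_{j=1}^np_{j,m}\,y^{(l)}_m\,p_{j,m}\Bigr\|_{2m}^{2m}\leq m\,(c_n+1/m)^{2m}\;.$$
Put $p_j=(p_{j,m})_m\in\bA$. For fixed $k$ and $l$, we have $\|\cdot\|_{2k}\leq\|\cdot\|_{2m}$ as soon as $m\geq k$, and thus
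$$\Bigl\|\sum_{j=1}^np_jx^{(l)}p_j\Bigr\|_{2k}\leq\lim_{m\to\omega}m^{1/(2m)}(c_n+1/m)=c_n\;.$$
Letting $k\to\infty$ gives the norm estimate.

For the last assertion, take $a=0$ and $n=\lceil4\eps^{-2}\rceil<4\eps^{-2}+1$. If $n\geq2$, then $c_n\leq2/\sqrt n\leq\eps$. If $n=1$, then $\eps\geq2$ and the trivial partition suffices.
\end{proof}

\begin{remark}
Proposition \ref{prop.random} also applies to an $N\times N$ matrix $x$ with $\|x\|\leq1$ and entries bounded by $\delta>0$. Since $\|y\|\leq N^{1/(2k)}\|y\|_{2k}$ in $M_N(\C)$, it gives $\E\|\sum_jp_jxp_j\|\leq N^{1/(2k)}(c_n+k\delta)$. If $\delta=o(1/\log N)$, the choice $k=\lceil(\delta^{-1}\log N)^{1/2}\rceil$ makes the right hand side tend to $c_n$. This is a version of the random paving theorem of \cite{BT91} with the constant $2\sqrt{n-1}/n$.
\end{remark}

Popa and Vaes also showed that $c_n$ cannot be lowered in Theorem \ref{thm.main}. For completeness, we check their example by a direct computation. The MASA in it is singular by \cite{P81}.

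\begin{proposition}[{\cite[Proposition 4.3]{PV15}}]
Let $A=L(\Z)\subset M=L(\Z*(\Z/2\Z))$ and let $v\in M\ominus A$ be the unitary given by the generator of $\Z/2\Z$. Every partition $p_1,\ldots,p_n$ in $A^\omega$ satisfies $\|\sum_jp_jvp_j\|\geq c_n$.
\end{proposition}

\begin{proof}
Since $A^\omega$ is diffuse, some $p_j$ dominates a projection $p\in A^\omega$ of trace $1/n$. It suffices to prove that $\|pvp\|\geq c_n$. The element $b=(np-1)/\sqrt{n-1}$ is self-adjoint, with $\tau(b)=0$ and $\tau(b^2)=1$. As $A^\omega$ and $v$ are free, the alternating words in $b$ and $v$ are orthonormal in $L^2(M^\omega)$. So the vectors
$$\eta_k=\sqrt n\,p(vb)^k=n^{-1/2}\bigl((vb)^k+\sqrt{n-1}\;b(vb)^k\bigr)\;,\quad k\geq1\;,$$
are orthonormal in $pL^2(M^\omega)$, and $\langle v\eta_k,\eta_l\rangle$ equals $c_n/2$ if $|k-l|=1$ and $0$ otherwise. Testing $pvp$ on $\eta_1+\cdots+\eta_K$ gives $\|pvp\|\geq c_n(K-1)/K$ for every $K$.
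\end{proof}

\end{document}
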